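# Critical points of two flavor color superconductivity in nonlocal chiral quark models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine analytically how the critical points of covariant nonlocal quark models with two flavor color superconductivity (2SC) depend on the diquark coupling $H$. The only input is the known phase structure at $H=0$. Earlier numerical work reported two thresholds: one below which the triple point disappears, and one at which it merges with the chiral end point. We show that the first does not exist, and we obtain the triple point temperature at weak coupling. For the Gaussian regulator and a small current quark mass $m$, we show that the second splits into two thresholds $H_1<H_2$. They approach their common chiral limit as $m^{1/3}$ and $m^{2/5}$. Between them lies an additional type of phase diagram, with a three-phase coexistence point, a 2SC tricritical point and the chiral end point. We also give the Gaussian 2SC critical line of massless quarks in closed form.

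## 1 Introduction

Cold and dense matter made of two light flavors is expected to be a color superconductor [1]. How this phase joins the chirally broken one is mostly studied in models of the Nambu–Jona-Lasinio (NJL) type [2]. The answer depends on the ratio $H/G$ of the quark-quark and quark-antiquark couplings, which is poorly known.

For covariant nonlocal interactions, the chiral transition at $H=0$ was worked out in Refs. [3,4]. Duhau, Grunfeld and Scoccola [5] added the diquark channel and found three regimes numerically:

- For $H/G<0.17$ there is no triple point.
- For $0.17<H/G<0.82$ a second order 2SC line ends at a triple point (3P) on the first order chiral line, below the end point (EP) of that line.
- At $H/G=0.82$ the 3P and the EP merge into a single point.

Later numerical studies include charge neutrality [6] and, in the local model, vector interactions [7] and a renormalization-group consistent treatment [8]. The closest analytic work is that of Vanderheyden and Jackson [9], who classified the chiral-limit phase diagrams of a random matrix model.

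Here we derive the dependence on $H$ from the full nonlocal thermodynamic potential, and we correct both thresholds. Several ideas are borrowed. The weak coupling mechanism is Cooper's instability [10]. The three topologies that we find near the EP, and the role of a diverging susceptibility in producing them, are known for symmetric binary fluids [11]. The $m^{2/5}$ shift of the EP is standard tricritical scaling [12]. The rotation between condensates in Sec. 4.3 extends a zero-density symmetry used in Ref. [9].

To our knowledge, the new results are the closed form of Sec. 3.1, the global stability bound of Sec. 4.3, and the resulting classification with its two thresholds, Eqs. (21) and (22).

Section 2 reduces the problem to one threshold function, and Sec. 3 evaluates the pair susceptibility. Section 4 treats the dependence on $H$. Section 5 contains the conclusions.

## 2 The formalism

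We use the homogeneous mean field potential of Ref. [5], in units where the regulator scale is $\Lambda=1$. With $\omega=(2n+1)\pi T$, let

$$\langle f\rangle=T\sum_n\int\frac{d^3p}{(2\pi)^3}f,\qquad P^2=p^2+(\omega-i\mu)^2,\qquad g=r^2(P^2).$$

The Gaussian regulator has $g=e^{-P^2}$. The Lorentzian one has $g=(1+P^2)^{-2}$, and is used for $\mu<1$. Define

$$\Sigma=m+\sigma g,\qquad z=P^2+\Sigma^2,\qquad A=p^2+\omega^2+\mu^2+|\Sigma|^2\ge|z|,\qquad x=|\Delta|^2 .$$

The potential is

$$\Omega(\sigma,x)=U(\sigma)+\frac{x}{2H}-W(\sigma,x),\qquad U=\frac{\sigma^2}{2G}-12\Big\langle\ln\Big|\frac{z}{P^2+m^2}\Big|\Big\rangle+\Omega_{\rm free},\tag{1}$$

$$W=4\Big\langle\ln\Big(1+\frac{2A|g|^2x+|g|^4x^2}{|z|^2}\Big)\Big\rangle=4\sum_\pm\Big\langle\ln\Big(1+\frac{|g|^2x}{e_\pm}\Big)\Big\rangle ,\tag{2}$$

where $e_\pm=A\pm\sqrt{A^2-|z|^2}\ge0$. Thus $W$ is strictly concave in $x$, and

$$W=8\Pi(\sigma)\,x-\beta(\sigma)\,x^2+\dots,\qquad \Pi=\Big\langle\frac{|g|^2A}{|z|^2}\Big\rangle,\qquad\beta>0.\tag{3}$$

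Zeros of $z$ produce only integrable logarithms, so $\Omega$ is continuous in all its arguments, down to $T=0$.

Let $V=U-\min U$. Apply the inequality $\ln|\det(1+Y)|\le\|Y\|_1$ with $Y$ the free propagator times the mean field self-energy. This gives

$$W-V\le C\,(|\sigma|+\sqrt x)-\frac{\sigma^2}{2G}.\tag{4}$$

Throughout, $C$ and $C'$ denote positive constants that are locally uniform in $T\ge0$, $\mu$ and $m$.

By Eq. (1), the equilibrium state is normal for $H<H_c$ and superconducting for $H>H_c$, where

$$\frac1{2H_c}=K(T,\mu)\equiv\sup_{\sigma,\ x>0}\frac{W(\sigma,x)-V(\sigma)}{x}.\tag{5}$$

The 2SC boundary is therefore the curve $H_c(T,\mu)=H$. Outside the 2SC region, the phase diagram is the one at $H=0$.

Every global minimum $\sigma_0$ of $U$ gives $K\ge8\Pi(\sigma_0)$. By Eq. (4), maximizing sequences are bounded. If $x\to0$ along one of them, then $V\to0$, and concavity bounds its limiting value by some $8\Pi(\sigma_0)$. There are thus two alternatives:

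- The supremum is attained at some $x>0$, and the gap jumps at the boundary.
- It is not attained, $K=8\Pi(\sigma_0)$, and the onset of pairing is continuous.

Applied to sequences of parameters, the same argument shows that $K$ is upper semicontinuous. As a supremum of continuous functions it is also lower semicontinuous, and hence continuous.

At a continuous onset, with $\delta=\sigma-\sigma_0$,

$$\Omega-\min U=\tfrac12U''\delta^2-8\Pi'\,\delta\,x+\beta x^2+\dots$$

must be nonnegative for all small $\delta$ and $x\ge 0$. This requires

$$\beta\,U''(\sigma_0)\ge32\,\Pi'(\sigma_0)^2 .\tag{6}$$

## 3 Pair susceptibility for different regulators

### 3.1 Gaussian regulator

Let $\Pi_0$ be the value of $\Pi$ at $\sigma=m=0$. With $\xi=p-\mu$, partial fractions give

$$\Pi_0=\frac{T}{4\pi^2}\sum_n\int_{-\infty}^\infty d\xi\,(\mu+\xi)^2\,e^{-4\mu\xi}\int_2^\infty dt\,e^{-t(\omega^2+\xi^2)} .$$

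The $\xi$ integral equals $\sqrt{\pi/t}\,e^{4\mu^2/t}\,[\mu^2(1-2/t)^2+1/2t]$. Poisson summation gives

$$T\sum_n e^{-t\omega^2}=\frac{\vartheta(e^{-1/4tT^2})}{\sqrt{4\pi t}},\qquad \vartheta(q)=\sum_{k\in\mathbb Z}(-1)^kq^{k^2}=\prod_{k\ge1}(1-q^{2k})(1-q^{2k-1})^2 .$$

Setting $\tau=2/t$, we obtain

$$8\pi^2\Pi_0=\int_0^1d\tau\;e^{2\mu^2\tau}\Big[\frac{\mu^2(1-\tau)^2}{\tau}+\frac14\Big]\,\vartheta\big(e^{-\tau/8T^2}\big).\tag{7}$$

The product formula shows that $\vartheta$ decreases from 1 to 0 as $q$ goes from 0 to 1. Hence $\partial_T\Pi_0<0$, and $\partial_\mu\Pi_0>0$ for $\mu>0$. For every $H>0$ and $\mu>0$, the condition $16H\Pi_0=1$ has exactly one solution $T_c(\mu)$, and it is strictly increasing. Such a rise was seen numerically in Refs. [5,6].

The Mellin transform of $\vartheta-1$ in $\tau$ is $-2\Gamma(s)\eta(2s)(8T^2)^s$, with $\eta$ the Dirichlet eta function. Up to exponentially small terms, it yields

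$$\int_0^1\vartheta\,\frac{d\tau}{\tau}=\gamma_E-\ln(2\pi^2T^2),\qquad\int_0^1(\vartheta-1)\,d\tau=-\frac{4\pi^2T^2}{3}.$$

Therefore

$$8\pi^2\Pi_0=\mu^2\big[{\rm Ei}(2\mu^2)-2\ln(2\pi\mu T)\big]+E(\mu)-\frac{\pi^2T^2}{3}(1-8\mu^2+8\mu^4)+O(T^4),\tag{8}$$

where $E(\mu)=1-\tfrac12e^{2\mu^2}-(e^{2\mu^2}-1)/8\mu^2$. At weak coupling,

$$T_c\simeq\frac1{2\pi\mu}\exp\Big[\frac{{\rm Ei}(2\mu^2)}2+\frac{E(\mu)}{2\mu^2}-\frac{\pi^2}{4H\mu^2}\Big].\tag{9}$$

As a check, we insert into Eq. (8) the triple points of Ref. [5], neglecting the residual quark mass:

- Set I ($\Lambda=627$ MeV, $G\Lambda^2=19.66$) has $(T,\mu)=(64,193)$ MeV.
- Set II ($\Lambda=760$ MeV, $G\Lambda^2=17.33$) has $(T,\mu)=(54,215)$ MeV.

Both give $H/G\approx0.75$, the ratio used there.

### 3.2 General regulator and quark mass

Suppose that the only zero of $z$ in the $T=0$ integration domain is a simple one at $P^2=-M^2$, with $M<\mu$. Let $p_F=\sqrt{\mu^2-M^2}$, $\xi=p-p_F$ and $z'=dz/dP^2$. Near the Fermi surface,

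$$z\simeq2z'(p_F\xi-i\mu\omega),\qquad A\simeq2\mu^2,$$

so $e_-$ is bounded above and below by multiples of $\omega^2+\xi^2$. Integrating over $\xi$ and summing over $\omega$ gives

$$\Pi=\frac{\mu\,p_FZ}{4\pi^2}\ln\frac1T+O(1),\qquad Z=\Big(\frac{g}{z'}\Big)^2_{P^2=-M^2}.\tag{10}$$

For the Gaussian regulator at $m=0$ one has $Z=e^{2M^2}/(1-2M^2)^2$, and so

$$p_FZ=\mu\Big[1+\Big(6-\frac1{2\mu^2}\Big)M^2+\dots\Big].$$

For $\mu>1/\sqrt{12}$, a small dynamical mass therefore strengthens the Cooper logarithm. Competition between the two condensates is not automatic in these models, and we shall have to prove it where we need it.

## 4 The phase diagrams as functions of the diquark coupling

We take two properties of the $H=0$ model as input. They were obtained numerically and semi-analytically in the references given, and we assume them in their usual nondegenerate form.

**(A)** [3] A first order line joins the EP to a point $(0,\mu_0)$ of the $T$–$\mu$ plane. On it, a chiral minimum and a dense minimum of $U$ coexist, both nondegenerate and with $z\ne0$ for $T>0$. At $T=0$, $z$ has no zero in the integration domain for the chiral minimum, while the dense one is as in Sec. 3.2. At the EP, $U$ has a single global minimum $\sigma_E$, with $U''=0$. For Set II, $\mu_0\approx270$ MeV.

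**(B)** [4] At $m=0$ there is an ordinary tricritical point $(T_t,\mu_t)$. Near it,

$$U-U(0)=-h\sigma+a\sigma^2+b\sigma^4+c\sigma^6+O(\sigma^8,m\sigma^3),\tag{11}$$

where $c>0$, $h/m$ tends to a positive constant, and $(a,b)$ are local coordinates that vanish at the point. There, $\sigma=0$ is the only global minimum. Along the curve $a=0$, both $T$ and $b$ decrease as $\mu$ increases. For Set II, $(T_t,\mu_t)=(72,133)$ MeV, or $(0.095,0.175)$ in our units.

We write $H_2$ for the value of $H_c$ at the EP. Sections 4.1 and 4.2 apply to both regulators, and Secs. 4.3 and 4.4 to the Gaussian one.

### 4.1 Weak coupling

**Result 1.** *At $T=0$, every equilibrium state of nonzero density is superconducting, for every $H>0$. Given (A), a triple point exists at $T_{3P}>0$ for all $0<H<H_2$. As $H\to0$, the onset of pairing there is continuous and*

$$\ln\frac1{T_{3P}}\simeq\frac{\pi^2}{4H\mu_0\,p_FZ}.\tag{12}$$

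At $T=0$, a normal state carries density only if $z$ vanishes at some point of the $(\omega,p)$ half plane with $p>0$. This holds for complex poles too; see Eq. (27) of Ref. [13]. Near such a point $|z|$ is at most proportional to the distance from it, while $|g|^2A>0$. Hence $\Pi=\infty$ and $H_c=0$, which proves the first statement without using (A).

Along the first order line, $H_c$ is continuous and positive for $T>0$. It equals $H_2$ at the EP, and it tends to zero as $T\to0$ by Eq. (10). It therefore takes every value in between. A point of the line with $H_c=H$ is a triple point, and $T_{3P}\to0$ as $H\to0$.

It remains to exclude a jump of the gap at low $T$. Let $L=\ln(1/T)$, let $\sigma_+$ be the dense minimum, and suppose that

$$W(\sigma,x)-V(\sigma)\ge8\Pi(\sigma_+)\,x\quad\text{for some }x>0 .$$

Since $\Pi(\sigma_+)\ge C'L$, Eq. (4) forces $x\to0$, and hence $V(\sigma)\to0$, as $T\to0$. The neighborhood of the chiral minimum is excluded, because there $W\le8\Pi x$ with $\Pi$ bounded. So $\delta=\sigma-\sigma_+$ is small. The behavior of $e_-$ found in Sec. 3.2 then gives

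$$W\le Cx\ln\frac1x,\qquad 8\Pi x-W\ge\frac{C'x^2}{T^2+x},\qquad|\Pi'|\le CL .$$

For the second bound we keep only the lowest Matsubara modes with $|\xi|<T$. For the third we shift $p$ by $p_F(\sigma)$ before differentiating.

The first bound implies $x\le T^\epsilon$ for some $\epsilon>0$. The other two, together with $V\ge C'\delta^2$, imply

$$\frac{x^2}{T^2+x}+\delta^2\le CL|\delta|x,\qquad\text{and hence}\qquad1\le CL^2(T^2+x).$$

This is false at small $T$. Thus the onset is continuous and $16H\Pi(\sigma_+)=1$ at the triple point. Equation (12) now follows from Eq. (10). In the Gaussian chiral limit, Eq. (9) also supplies the prefactor.

For Set II at $\mu=270$ MeV, Eq. (9) gives about 0.5 MeV at $H/G=0.17$ and 0.2 MeV at $H/G=0.15$. Such low temperatures are presumably why the triple point appeared to vanish in Ref. [5].

### 4.2 The end point

**Result 2.** *If $\Pi'(\sigma_E)\ne0$, no second order 2SC line enters a certain neighborhood of the EP, whatever the value of $H$. The 2SC phase covers the EP at a coupling $H_2<1/[16\Pi(\sigma_E)]$, with a finite jump of the gap.*

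Indeed, $U''(\sigma_E)=0$ violates Eq. (6). By continuity, Eq. (6) also fails at every global minimum of $U$ for nearby $T$ and $\mu$. There $K>8\Pi(\sigma_0)$, so the supremum in Eq. (5) is attained at $x>0$.

This argument holds for any $m>0$. We next establish its hypothesis at small $m$, and exclude competing minima far from the origin.

### 4.3 Stability of the chiral tricritical point

Define $H_*=1/[16\Pi_0(T_t,\mu_t)]$. For Set II, Eq. (8) gives $H_*/G\approx1.09$. Define $\gamma$ by $8\Pi(\sigma)=8\Pi_0-\gamma\sigma^2+\dots$ at the tricritical point.

**Result 3.** *Assume (B), with $G\le20$, $0.09\le T_t\le0.13$ and $0.15\le\mu_t\le0.19$, as is the case for Set II. Then $\gamma>0$. Moreover, at $(T_t,\mu_t)$, $m=0$ and $H=H_*$, the only global minimum of $\Omega$ is $\sigma=\Delta=0$.*

Put $y=\sigma^2$ and $s=x+y$, and define

$$w=\frac{g^2}{P^2},\qquad \rho=\frac{|g|^2(p^2+\omega^2+\mu^2)}{|P^2|^2}\ge|w|,\qquad j=\rho-{\rm Re}\,w\ge0,\qquad D(s)=|1+sw|^2 .$$

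Then $\Pi_0=\langle\rho\rangle$ and

$$\tilde U(y)\equiv U(\sigma)-U(0)=\frac y{2G}-6\langle\ln D(y)\rangle .$$

The argument of the first logarithm in Eq. (2) is $[D(s)+2xj]/D(y)$. This gives an exact identity, valid for any regulator:

$$\Omega(\sigma,x)-\Omega(0,0)=\tfrac23\tilde U(s)+\tfrac13\tilde U(y)+\Big(\frac1{2H}-\frac1{3G}\Big)x-4\Big\langle\ln\Big[1+\frac{2xj}{D(s)}\Big]\Big\rangle .\tag{13}$$

The condition $a=0$ reads $\langle{\rm Re}\,w\rangle=1/24G$, so $1/2H_*-1/3G=8\langle j\rangle$. Using $\ln(1+t)\le t$, we find

$$\Omega(\sigma,x)-\Omega(0,0)\ge\tfrac23\tilde U(s)+\tfrac13\tilde U(y)+8xJ(s),\qquad J(s)=\Big\langle j\Big(1-\frac1{D(s)}\Big)\Big\rangle.\tag{14}$$

Since $b=0$, the coefficient of $xy$ in Eq. (13) is $\gamma=8J'(0)$.

By (B), $\tilde U(s)>0$ for $s>0$. Every mode with ${\rm Re}\,w\ge0$ contributes a nonnegative amount to $J$. For the Gaussian regulator ${\rm Re}\,w$ can be negative at high frequency, so we need estimates. With $X={\rm Re}\,P^2>0$, partial fractions give $\rho\le e^{-2X}/\omega^2$.

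*Large fields.* Both $D(y)$ and $D(s)+2xj$ are at most $(1+s\rho)^2$. Also $1/2H_*\ge1/3G$, and $\langle e^{-X}\rangle\le e^{\mu^2}/16\pi^2$ because $\vartheta\le1$. With $\ln(1+t)\le\sqrt t$,

$$\Omega(\sigma,x)-\Omega(0,0)\ge\frac s{3G}-\frac{12\sqrt s}{\pi T}\,\frac{e^{\mu^2}}{16\pi^2}\ge\frac s{60}-0.28\sqrt s .$$

This is positive for $s\ge300$. From now on let $s\le300$.

*Frequencies $|\omega|\le1.75$.* For $\omega>0$ the phase of $w$ is

$$\psi=4\omega\mu+\arctan\frac{2\omega\mu}{X}\le0.76\,\omega+2\arctan\frac{0.19}{\omega}.$$

The bound is convex in $\omega$. It is below 1.41 at $\omega=0.28$ and at $\omega=0.41$, and below $\pi/2$ at $\omega=1.75$. All these modes therefore have ${\rm Re}\,w\ge0$.

We retain only $\omega=\pm\pi T$ and $0.2\le p\le0.4$, a set of measure at least $1.7\times10^{-4}$. On it, $X\le0.305$, $|P^2|\le0.363$ and $0.44\le\psi\le1.41$. It follows that

$$|w|\ge1.4,\qquad j\ge|w|(1-\cos\psi)\ge0.13,\qquad{\rm Re}\,w\ge0.22,\qquad 1-\frac1D\ge\frac{0.44\,s}{1+0.44\,s}\ge\frac s{310}.$$

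The contribution to $J$ exceeds $7\times10^{-8}s$.

*Frequencies $|\omega|>1.75$.* Here $s|w|\le0.24$, so $1/D-1\le4s\rho$, while $j\le2\rho$. The contribution to $J$ is at least $-8s$ times

$$\langle\rho^2\rangle_{|\omega|>1.75}\le\frac{e^{4\mu^2}}{(16\pi)^{3/2}}\;\frac{2T}{1.75^4}\sum_{\omega>1.75}e^{-4\omega^2}<5\times10^{-10}.$$

Altogether $J(s)\ge6\times10^{-8}s$ for $s\le300$. With Eq. (14), this proves Result 3.

### 4.4 The two thresholds

By Eq. (7) and (B),

$$8\Pi(0)=\frac1{2H_*}-\lambda b+O(a,b^2,m^2),\qquad\lambda>0.\tag{15}$$

**Result 4.** *Under the hypotheses of Result 3, there are neighborhoods of $(T_t,\mu_t)$ and of $H_*$ in which the following holds for all sufficiently small $m>0$. There are two thresholds $H_1<H_2<H_*$, given by Eqs. (21) and (22), and the phase diagram is as in Table 1.*

| Coupling | Chiral EP | Triple point | 2SC tricritical point |
|---|---|---|---|
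| $H<H_1$ | present | one, with continuous gap | none |
| $H_1<H<H_2$ | present | one, with a jump of the gap | one |
| $H>H_2$ | covered by the 2SC phase | none | one |

*Table 1. Special points of the phase diagram for small $m>0$.*

Result 3 and Eq. (4) confine all relevant minima to small $\sigma$ and $x$, where $\Omega$ is analytic. Below, $o(1)$ refers to shrinking the neighborhood and letting $m\to0$. In the leading terms, $c$, $\beta$ and $\gamma$ take their tricritical values.

*Reduction to one variable.* Let $v=\sqrt V$. At fixed $\sigma$, the maximum in Eq. (5) satisfies $W-x\,\partial_xW=v^2$. Hence $x=v/\sqrt\beta+O(v^2)$, which is analytic in $\sigma$ and $v$, and

$$K=8\Pi(0)-\min_\sigma\phi,\qquad\phi=\gamma\sigma^2+2\sqrt\beta\,v+O(\sigma^4,m\sigma,\sigma^2v,v^2).\tag{16}$$

Let $\sigma_0$ be the smallest global minimum of $U$. The gap equation gives $m=o(\sigma_0)$, so $\Pi$ decreases for $\sigma\ge\sigma_0$. Negative $\sigma$ is disfavored because $h>0$. We may therefore minimize over $0\le\sigma\le\sigma_0$.

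*Order of the 2SC transition.* We have $U''(\sigma_0)=2a+o(\sigma_0^2)$ and $8\Pi'(\sigma_0)\simeq-2\gamma\sigma_0$. So Eq. (6) requires $a\ge C'\sigma_0^2$.

Conversely, suppose that $a\ge C'\sigma_0^2$. Then $\sigma_0\simeq h/2a$. On $[0,\sigma_0]$ we can write $V=(\sigma_0-\sigma)^2q(\sigma)$, with

$$q=a+o(\sigma_0^2),\qquad q'=o(\sigma_0),\qquad q''=o(1).$$

Hence $v''=o(1)$, and $\phi$ is strictly convex. Its minimum is at $\sigma_0$ exactly when $\phi'(\sigma_0^-)\le0$, and this inequality is Eq. (6).

Equation (6) is thus necessary and sufficient for a continuous onset. It becomes

$$a\ge a_t\simeq\Big(\frac{\gamma^2h^2}{4\beta}\Big)^{1/3}.\tag{17}$$

By strict convexity, the jump of the gap tends to zero on the curve $a=a_t$. This curve therefore consists of 2SC tricritical points.

*The first order line.* Let $\sigma_0\le\sigma_1$ be the coexisting minima of $U$, and put $S=\sigma_0+\sigma_1$ and $R=\sigma_0\sigma_1$. The absence of $\sigma^5$ and $\sigma^3$ terms in the polynomial (11) fixes

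$$V=c\,(\sigma^2-S\sigma+R)^2\big[(\sigma+S)^2+R\big],\tag{18}$$

$$h=2cS^3R,\qquad b=c\,(3R-2S^2),\qquad a=c\,(S^4-S^2R+3R^2).\tag{19}$$

After rescaling $\sigma$ by $S$, the terms omitted from Eq. (11) are of relative order $S^2$. The unperturbed coexistence conditions are linear in $(h,a,b)$ and have a unique solution. By the implicit function theorem, Eqs. (18) and (19) hold for the full $U$, up to relative corrections $O(S^2)$ that are analytic in the scaled variables. The relation for $h$ keeps its factor $R$ by the symmetry $(\sigma,m)\to(-\sigma,-m)$.

At fixed $m$ the line is parametrized by $S$, with $R\propto S^{-3}$ to leading order. It begins at the EP, where $R=S^2/4$. Along it,

$$\frac{db}{dS}\simeq-c\Big(4S+\frac{9R}S\Big),\qquad 0<\frac{da}{dS}=O(S^3).$$

For $\sigma\le\sigma_0$, Eq. (18) shows that $v$ is $S^3$ times a smooth function of $\sigma/S$ and $R/S^2$. So $\phi$ is strictly convex here too, and an interior minimum value changes at a rate $O(S^2)$. If instead the minimum is at $\sigma_0$, Eq. (6) gives $\sigma_0=O(S^2)$, and the rate is $O(S^3)$. Equations (15) and (16) then yield

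$$\frac{dK}{dS}\ge4\lambda cS\,[1+o(1)]>0.\tag{20}$$

Thus $H_c$ decreases strictly as one moves away from the EP. There is exactly one triple point for $H<H_2$, and none for $H>H_2$.

*The first threshold.* On the chiral side of the line, the minimum of $U$ lies at $\sigma\ge S/2$, while $a\le CS^4$. Equation (6) fails there.

On the dense side it requires $\sigma_0=O(S^2)$, and then $a\simeq cS^4$ on the line. The tricritical curve (17) therefore starts on the line at a single point, with

$$cS_1^4\simeq a_t,\qquad b_1\simeq-2\sqrt{c\,a_t},$$

and it extends to $b>b_1$. Let $H_1$ be the value of $H_c$ at this point. The gap is continuous at triple points with $S>S_1$, and it jumps at those with $S<S_1$. By Eq. (20), $H_1<H_2$.

Along the tricritical curve, $K=8\Pi(\sigma_0)$ with $\sigma_0^2=O(m^{2/3})$, so $dK/db\simeq-\lambda$. Hence $H_c$ increases strictly from $H_1$. There is exactly one 2SC tricritical point for $H>H_1$, and none for $H<H_1$. This establishes Table 1. Equation (15) at $b=b_1$ gives

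$$\boxed{\ \frac1{H_1}-\frac1{H_*}\simeq4\lambda\sqrt c\,\Big(\frac{\gamma^2h^2}{4\beta}\Big)^{1/6}\propto m^{1/3}.\ }\tag{21}$$

*The second threshold.* At the EP, Eq. (19) gives $\sigma_E\simeq(h/16c)^{1/5}$ and $b\simeq-5c\sigma_E^2$. The minimum of $\phi$ lies at $\sigma=O(\sigma_E^2)$, where $v\simeq\sqrt{5c}\,\sigma_E^3$. So $\min\phi$ is negligible compared with $\lambda b$, and

$$\boxed{\ \frac1{H_2}-\frac1{H_*}\simeq10\,\lambda c\,\Big(\frac h{16c}\Big)^{2/5}\propto m^{2/5}.\ }\tag{22}$$

When the EP is covered, the gap jumps to $|\Delta|^2\simeq\sqrt{5c/\beta}\,\sigma_E^3$, so that $|\Delta|\propto m^{3/10}$. This completes the derivation of Result 4.

Finally, $\Pi'(\sigma_E)\simeq-\gamma\sigma_E/4$ is nonzero for small $m$. The EP, and with it $\Pi'(\sigma_E)$, depends analytically on $m$ for as long as it remains a nondegenerate critical point. Result 2 therefore holds along this whole branch, except possibly at isolated values of $m$.

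## 5 Conclusions

We have derived the dependence of the critical points on the diquark coupling from the phase structure at $H=0$. The triple point survives at arbitrarily weak coupling, at the exponentially small temperature (12). There is no lower threshold at $H/G=0.17$.

For small $m>0$, the triple point and the end point do not merge on a second order 2SC line. That line first develops a first order section, at $H_1$. The triple point reaches the end point only later, at $H_2$, and there both disappear. The single point that remains at stronger coupling is the tricritical point created at $H_1$. The width of the intermediate regime scales as $m^{1/3}$, so for light quarks it is asymptotically larger than the shift $H_*-H_2$. A single merging is recovered in the chiral limit, at $H_*/G\approx1.09$ for Set II.

These results have three limitations.

- They concern homogeneous mean field phases, and they rely on the inputs (A) and (B), which we have not rederived.
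- Table 1 is established for sufficiently small $m$. At the value $m=7.7$ MeV of Set II, Result 2 applies unless $\Pi'(\sigma_E)$ vanishes accidentally. We have not computed that number, or the width of the intermediate regime at that mass.
- We have not treated the low temperature phase of Ref. [5] in which both condensates are large.

Equation (5) gives a direct way to locate $H_1$ and $H_2$ numerically at the physical mass.
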